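\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}
\title{On the cohomology rings of K\"ahler manifolds and the Kodaira problem in characteristic $p$}
\author{Claude}
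\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
A compact K\"ahler manifold of dimension at most $3$ can be deformed to a projective one, by Kodaira \cite{kodaira} for surfaces and Lin \cite{lin} for threefolds. In higher dimensions, the two classes differ already in their topology.

\begin{theo}\label{voisin} (Voisin \cite{voisin1}, \cite{voisin2}) In each dimension $\geq4$, some compact K\"ahler manifold is not homotopy equivalent to any complex projective manifold. In all sufficiently large even dimensions, there is one whose smooth bimeromorphic models all have this property.
\end{theo}

The obstruction lies in the cohomology algebra. The general positive results obtained since then concern either a well-chosen bimeromorphic model or a bimeromorphic invariant: minimal models have algebraic approximations (\cite{bgl}, \cite{hw}), and K\"ahler groups are projective \cite{jl}. Theorem \ref{voisin} rules out such a statement for the cohomology algebra of the manifold itself, as long as ``projective'' means projective over $\C$. But varieties over other fields have cohomology algebras too.

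\vspace{0.4cm}

{\bf Question.} {\it Does every compact K\"ahler manifold have the $\ell$-adic cohomology algebra of a smooth projective variety over some algebraically closed field?}

\vspace{0.4cm}

We show that the answer is yes for a bimeromorphically invariant class which contains all manifolds of maximal Albanese dimension and all the examples of \cite{voisin1}, \cite{voisin2}.

\begin{theo}\label{main} Let $X$ be a connected compact K\"ahler manifold satisfying one of the following conditions.

(A) There is a generically finite dominant meromorphic map $Y\dashrightarrow X$, where $Y$ is a compact K\"ahler manifold of maximal Albanese dimension.

(B) There is a dominant meromorphic map $F\times\PP(L_1\oplus\cdots\oplus L_r)\dashrightarrow X$, where $F$ is a projective manifold and the $L_j$ are line bundles on a product of simple complex tori.

Then, for all primes $p$ in a set of positive density, there is a smooth projective variety $X_p$ over $\overline{\mathbb F}_p$ with isomorphisms of graded algebras
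$$H^*(X_p,\Q_\ell)\cong H^*(X,\Q_\ell)\quad\mbox{for all }\ell\neq p.$$
\end{theo}

Condition (A) holds in particular for every K\"ahler manifold bimeromorphic to a finite quotient of a torus. Voisin's examples are bimeromorphic to finite quotients of products of simple tori, or of split $\PP^1\times\PP^1$-bundles over them, so they satisfy (B). Thus the manifolds of \cite{voisin2} have no smooth model with the cohomology algebra of a complex projective manifold, while {\it each} of their K\"ahler models has the cohomology algebra of a projective variety in characteristic $p$.

Deligne gave a variant of these examples for which the obstruction persists with complex coefficients (\cite{voisin1}, 3.1). Applying Theorem \ref{main} to it, we get:

\begin{coro} There are smooth projective varieties in positive characteristic whose $\Q_\ell$-cohomology algebra is that of a compact K\"ahler manifold, but not that of any smooth projective variety in characteristic $0$.
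\end{coro}

We do not settle the Question in general. The method does not treat hyperk\"ahler factors, varying families of tori, or arbitrary vector bundles. It compares cohomology algebras, which determine the rational homotopy types of K\"ahler manifolds \cite{dgms}, and says nothing about torsion.

The idea is that supersingular abelian varieties reproduce the geometry of non-algebraic tori. If $C$ is a real elliptic curve, the torus $\Gamma_\R/\Gamma$ is a component of the locus $\bar x=x$ in the abelian variety $\Gamma\otimes C$. We choose $p$ so that the Frobenius $\varpi$ approximates complex conjugation, and replace this equation by $\varpi(x)=g(x)$, where $g$ is built from the complex structure (section \ref{sec1}). The resulting abelian variety is not a specialization of the torus in any family that we use. Nevertheless sheaves (section \ref{sec2}), varieties and cohomology classes (section \ref{sec3}) can be carried over to it. Section \ref{sec4} concludes the proof.

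The closest earlier work is that of Hu and Zhang \cite{hz}. They apply Voisin's blow-up construction to a supersingular elliptic curve, with the opposite aim of obtaining a cohomology algebra which has no $\Q$-form. A resemblance between non-projective and supersingular objects is also known for automorphisms of K3 surfaces (\cite{mcmullen}, \cite{eo}). Our operator $g$ imitates the reflex norm of Shimura and Taniyama, and the exchange of the places $p$ and $\infty$ is suggested by Kottwitz's theory \cite{kottwitz}.

\section{Construction of supersingular models\label{sec1}}
We call a complex torus {\it transcendental} if it is isogenous to a product, possibly empty, of simple tori none of which is an abelian variety. This class is stable under products, subtori, quotients and duals, and subtori have complements up to isogeny. A {\it flat} is a translate of a subtorus.

The following is a variant of Ueno's theorem \cite{ueno}, proved by the jet argument of \cite{pz}.

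\begin{lemm}\label{gauss} Let $T$ be any complex torus, $F$ a projective manifold, and $W\subset T\times F$ an irreducible closed subspace without embedded components. Let $S$ be the identity component of the group of translations preserving $W$. Then the image of $W_{red}$ in $T/S$ lies in a translate of an abelian subvariety.
\end{lemm}
{\bf Proof.} To $w=(t,z)\in W_{red}$ associate the $N$-th infinitesimal neighbourhood of $w$ in $W$, translated by $-t$. This is an $S$-invariant meromorphic map $\gamma_N$ to a projective Hilbert scheme. For very general $w$, the germs at $w$ of the fibres of the $\gamma_N$ are smooth and decreasing, so they stabilize. If $(t',z)$ lies in the limit, translation by $t'-t$ carries the germ of $W$ at $w$ to its germ at $(t',z)$. By our hypotheses on $W$, it then preserves $W$. Hence $\gamma_N$ is generically finite on $W_{red}/S$ for large $N$. This space is thus Moishezon, and the Albanese torus of a desingularization is an abelian variety. \cqfd

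If $U$ is transcendental, it follows that the irreducible subvarieties of $U\times F$ are the products $S\times F'$, with $S$ a flat. In particular $U$ contains no curve and no hypersurface, and a non-zero map between line bundles on $U$ is an isomorphism.

We fix a basis of the Lie algebra of each torus. It gives {\it canonical coordinates} centred at each point. A line bundle on a torus has a Hermitian metric with invariant curvature, unique up to a constant. Near each point it has a holomorphic frame, unique up to a constant, such that the logarithm of its norm is a constant plus a Hermitian form in the canonical coordinates. These {\it canonical frames} are preserved by isomorphisms, tensor products, and pull-backs under holomorphic maps of tori.

Let $\mathfrak o\subset\C$ be a valuation ring with residue field $k=\overline{\mathbb F}_p$. Numbers in $\mathfrak o$, subspaces of $\C^s$ and complex projective schemes can be reduced to $k$, which we denote by an index $k$. For finitely many given objects, reduction commutes with the usual operations and preserves constructible properties as soon as $\mathfrak o$ contains a suitable finitely generated ring. We trivialize $\Z_\ell(1)$ by the reductions of the numbers $\exp(2\pi i/\ell^n)$.

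Consider now a finite collection of transcendental tori $U$, holomorphic maps $h$ between them, line bundles $L$ on them, and isomorphisms $\iota$ of line bundles. Flats, points and non-zero vectors in the fibres are special cases. A {\it reduction} of the collection is a choice of $\mathfrak o$ and of abelian varieties $U_k$, morphisms $h_k$, line bundles $L_k$ and isomorphisms $\iota_k$ over $k$. We shall impose conditions of the following kinds.

\begin{itemize}
\item[(R0)] $\mathfrak o$ contains a given number. In particular $p$ may be assumed large.
\item[(R1)] Dimensions, products, compositions, tensor products and pull-backs are preserved. A relation $\iota=c\,\iota'$, between isomorphisms obtained from the given ones by these operations, gives $\iota_k=c_k\iota'_k$.
\item[(R2)] An embedding gives an embedding. If $S$ is a flat and $h^{-1}(S)$ is the disjoint union of flats $S_j$, possibly empty, then $h_k^{-1}(S_k)$ is as a set the disjoint union of the $S_{j,k}$.
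\item[(R3)] For all $\ell\neq p$ there are isomorphisms of algebras $H^*(U,\Q_\ell)\cong H^*(U_k,\Q_\ell)$, compatible with the maps $h^*$, the classes $c_1(L)$, and integration.
\item[(R4)] For a given $N$, there are at {\it every} point of $U_k$ distinguished coordinates, and distinguished frames of the $L_k$ up to constants, defined modulo $\m^N$ and again called canonical. These frames are preserved by isomorphisms, tensor products and pull-backs. In these coordinates $h_k$ is the reduction of the linear map $dh$.
\end{itemize}

\begin{prop}\label{tori} Any finite set of such conditions can be satisfied, with supersingular $U_k$, for all $p$ in a set of primes of positive density.
\end{prop}

{\bf Proof.} {\it Step 1: reduction to torsion data.} Choose an origin in each torus. Write each map as a homomorphism followed by a translation, and each line bundle as the product of a symmetric one and an element of $\Pic^0$. These translations and elements of $\Pic^0$ form a point $t$ of a torus $\Pi$. The given identities between maps, and the existence of the given isomorphisms, say that certain homomorphisms take prescribed torsion values at $t$. The component $\Pi_0$ of $t$ in the set of solutions is thus a flat in which torsion points are dense. The decompositions in (R2) persist near $t$ in $\Pi_0$.

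The choices of the $s$ given isomorphisms form a principal $(\C^*)^s$-bundle over $\Pi_0$. The constants in the $s'$ given relations define a holomorphic map from this bundle to $(\C^*)^{s'}$, equivariant for a homomorphism $(\C^*)^s\to(\C^*)^{s'}$. The induced map from $\Pi_0$ to the cokernel is constant, by compactness. Hence the isomorphisms can be chosen with the same constants over every point of $\Pi_0$. We may therefore assume that $t$ is a torsion point. The prime $p$ will not divide its order.

\smallskip
{\it Step 2: the complex structure.} Let $\Gamma$ be the sum of the lattices $\Gamma_U=H_1(U,\Z)$ and $\Gamma_{\widehat U}=\Gamma_U^*$, and let $I$ be the complex structure of $\Gamma_\R$. Let $\mathbb G$ be the algebraic group of automorphisms of $\Gamma_\Q$ which commute with all homomorphisms between these tori and preserve the duality pairings $\langle\,,\rangle$. The circle $\exp(\R I)$ lies in a maximal torus of $\mathbb G_\R$, and such a torus is conjugate under $\mathbb G(\R)^0$ to one defined over $\Q$. Conjugating $I$ does not change the orientations, and changes the Lie algebras by isomorphisms compatible with all homomorphisms. For the construction of the $U_k$ we may thus suppose that $I$ has entries in a number field $K\subset\R$, and that its conjugates $I_\tau$, $\tau:K\to\C$, commute.

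For a $\Q$-algebra $R$ and $x\in K\otimes R[i]$, put
$$m(x)=\prod_\tau\Big(\tau(x)\frac{1-iI_\tau}2+\frac{1+iI_\tau}2\Big)\in{\rm End}(\Gamma)\otimes R[i],$$
and define $m'(x)$ in the same way with $-I$. A bar denotes the conjugation of $R[i]$ over $R$, and $\Nm$ the norm from $K\otimes R[i]$ to $R[i]$. These operators are multiplicative in $x$, and commute with each other and with all homomorphisms. On $\Gamma_U$, with $d=\dim U$, they satisfy
\begin{equation}\label{m}
\overline{m(x)}=m'(\bar x),\quad {}^tm(x)=m'(x),\quad m(x)m'(x)=\Nm x,
\end{equation}
and both have determinant $(\Nm x)^d$. We identify $\Lie U$ with the eigenspace $V\subset\Gamma_U\otimes\C$ on which $I=i$.

\smallskip
{\it Step 3: the abelian varieties.} Let $C$ be the curve $y^2=x^3-x$. We have $H_1(C,\Z)=\Z[i]e$, with $e$ fixed by complex conjugation. Let $M$ be a high power of the product of $2$, the discriminant of $K$ and the denominators of $I$. Choose a Galois number field containing $i$, the coordinates of $C[M]$, and the ray class field of $K$ modulo $M$ and all real places. We take for $\mathfrak P$ an unramified prime of this field {\it whose Frobenius is complex conjugation}. By Chebotarev's theorem, the primes $p$ so obtained have positive density. For all but finitely many of them, $\mathfrak P$ extends to a valuation ring $\mathfrak o$ satisfying (R0).

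The prime $\mathfrak P\cap K$ has degree $1$. By Artin reciprocity it has a generator $a\equiv1\bmod M$ which is negative at the given real place of $K$ and positive at the other ones. Thus $\Nm a=-p$, and
$$g:=m(a)\in{\rm End}(\Gamma)\otimes\Z[i]\quad\mbox{satisfies}\quad g\bar g=-p.$$
Among the $\tau(a)$, only $a$ itself lies in $\mathfrak P$. So on $\Gamma_U\otimes k$, the operator $g$ has kernel $V_k$ and image $\overline V_k$, and conversely for $\bar g$.

The curve $C_k$ is supersingular, and its Frobenius satisfies $\varpi i=-i\varpi$ and $\varpi^2=-p$. On $B_U=\Gamma_U\otimes C_k$, consider
$$\alpha=\varpi-g,\qquad\beta=\varpi+\bar g.$$
Then $\alpha\beta=\beta\alpha=0$, and both differentials have rank $d$. Hence both images have dimension $d$ and both kernels are smooth. We define
$$U_k={\rm Im}\,\beta=({\rm Ker}\,\alpha)^0.$$
This is additive and functorial for homomorphisms, and $\Lie U_k=V_k$.

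Let $\ell\neq p$. On the Tate module $T_\ell C_k=\Z_\ell[i]e$ we have $\varpi(ze)=u\bar ze$, where $u\bar u=-p$ and $u\equiv1\bmod M$. There is a unit $b\in\cO_K\otimes\Z_\ell[i]$ such that
$$b\bar b=a,\qquad\Nm b=u,\qquad\eta:=m'(b)\in GL(\Gamma\otimes\Z_\ell[i]).$$
Indeed, $b\mapsto(b\bar b,\Nm b)$ is a surjection of algebraic tori, with connected kernel, onto the torus of pairs $(a,u)$ with $\Nm a=u\bar u$. For $\ell\nmid M$, we apply Lang's theorem and Hensel's lemma. For $\ell\mid M$, this map is open and $(a,u)$ is close to $1$, so we can take $b$ close to $1$.

By (\ref{m}) we have $u\bar\eta=g\eta$. Since $T_\ell U_k$ is defined by the equation $u\bar z=gz$, we obtain functorial isomorphisms
\begin{equation}\label{tate}
\eta:\Gamma_U\otimes\Z_\ell\cong T_\ell U_k.
\end{equation}
All points of $U_k$ are torsion of order prime to $p$. So (\ref{tate}) identifies $U_k(k)$ with the prime-to-$p$ torsion of $U$. This defines $h_k$ for all our maps. Together with the description of the Lie algebras, it gives (R2). It also gives the isomorphisms in (R3).

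\smallskip
{\it Step 4: duality.} Identify $B_{\widehat U}$ with the dual of $B_U$ so that the Weil pairing is ${\rm Re}\langle\bar z,w\rangle$. By (\ref{m}), the transpose of $\beta$ is then $\beta$. Dualizing the factorization $B_U\to U_k\to B_U$ of $\beta$ gives an isogeny
$$\sigma:(U_k)^\vee\to(\widehat U)_k.$$
Its degree is the number of components of ${\rm Ker}\,\beta$, which is prime to $p$. For $z=\eta\gamma$ we have $z=\beta(z')$, with $z'=-\varpi z/2p$. If $\sigma y=\eta\delta$, the Weil pairing of $z$ and $y$ is therefore
$${\rm Re}\langle\bar z',\eta\delta\rangle=-\frac1{2p}{\rm Re}\big(\bar u\langle\eta\gamma,\eta\delta\rangle\big)=\frac12\langle\gamma,\delta\rangle.$$
So $\sigma/2$ is an isomorphism, under which the Weil pairing becomes $\langle\,,\rangle$.

\smallskip
{\it Step 5: integration.} Under (\ref{tate}), the trace map of $U_k$ is $c_\ell\int_U$ for some $c_\ell\in\Z_\ell^*$. We must show that $c_\ell=1$. Let $q$ be a positive definite integral symmetric form on $\Gamma_U$, chosen before $p$. The form ${\rm Im}\,q(\bar z,w)$ is a polarization of $B_U$. Its value on $(\eta\gamma,\eta\gamma')$ is $u^{-1}\omega(\eta\gamma,\eta\gamma')$, where
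$$\omega(z,w)=\frac{q(gz,w)-q(z,gw)}{2i}.$$
As $\det\eta=u^d$, its Euler characteristic on $U_k$ is $\chi=c_\ell\Pf\omega$. Here $\chi$ is a positive integer and $\Pf\omega\in\Q(i)$. So $c_\ell$ is a rational number independent of $\ell$, necessarily of the form $\pm p^j$.

For large $p$, the form $q$ pairs $V_k$ perfectly with $\overline V_k$. Modulo $\mathfrak P$, $\omega$ then does the same and vanishes on $V_k$, so $\Pf\omega$ is prime to $p$. The composite of the polarization of $U_k$ with $\sigma$ has differential $\pm i\bar gq$, which is injective on $V_k$ for the same reason. So the polarization is \'etale, and $\chi$ is prime to $p$. Thus $j=0$.

For the sign, define $\omega$ by the same formula with $g=m(x)$, for any $x\in K\otimes\R$ of negative norm. It is non-degenerate, because
$$2i\,\omega(z,\overline{gz})=q(gz,\overline{gz})-\Nm x\cdot q(z,\bar z)>0\quad\mbox{for }z\neq0.$$
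Its Pfaffian is real, because $\bar g^*\omega=\Nm x\cdot\bar\omega$ and $\det\bar g=(\Nm x)^d$. Now the signs of $a$ allow us to join it in $(K\otimes\R)^*$ to $x=(-1,1,\ldots,1)$. There $g=iI$, and $\omega$ is a K\"ahler form. Hence $\Pf\omega>0$ and $c_\ell=1$.

\smallskip
{\it Step 6: line bundles.} Let $\epsilon\in NS(U)$, viewed as an alternating form. By Step 4, the reduction of the associated homomorphism $U\to\widehat U$ has Weil pairing $\epsilon$. It thus comes from a line bundle of class $\epsilon$ on $U_k$ (\cite{mumford}, \S\S20, 23). To choose this bundle coherently we use Mumford's algebraic version of the Appell--Humbert description \cite{mumford2}.

The following applies to $A=U$ and to $A=U_k$. Let $L$ be a line bundle of class $\epsilon$ on $A$ which has a symmetric power of exponent prime to $p$. Elements of $\Gamma_U\otimes\Z_{(p)}$ define points of $A$. Given such a $v$, take $n$ prime to $p$ and so divisible that $[n]^*L$ is symmetric and invariant under translation by $v/2n$. Lift this translation to an automorphism $z$ of $[n]^*L$, lift $-1$ to an involution $s$, and put $\theta(v)=zsz^{-1}s$. This lifts translation by $v/n$ and is independent of $z$ and $s$. It is compatible with changes of $n$, tensor products and homomorphisms. Since $sz^{-1}s$ is a multiple of $z$, and commutators are given by the Weil pairing,
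\begin{equation}\label{theta}
\theta(v)\theta(w)=\exp(\pm\pi i\,\epsilon(v,w))\,\theta(v+w),
\end{equation}
with a universal sign.

A non-zero vector $e\in L_0$ now gives vectors $e(v)=\theta(v)e\in L_v$. For $\gamma\in\Gamma_U$, the ratio $e(\gamma)/e$ is a semicharacter for $\epsilon$, of finite order prime to $p$. Twisting $L$ by a torsion point of $\Pic^0$ multiplies it by the corresponding character. So our line bundles of class $\epsilon$ correspond bijectively to these semicharacters. We define $L_k$ to have the same class and semicharacter as $L$.

By (\ref{theta}), the ratios $e(v+\gamma)/e(v)$ are roots of unity given by the same formula on $U$ and on $U_k$. So are the ratios between $e(v+w)$ and the vectors attached to the translate of $L$ by $w$, with base vector $e(w)$. Hence the correspondence between the vectors $e(v)$ on the two sides is compatible with tensor products and with all our pull-backs. In terms of these vectors an isomorphism is given by one constant, which we reduce to $k$. This gives (R1) and completes (R3).

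\smallskip
{\it Step 7: coordinates and frames.} For $p>N$, the truncated logarithm of the formal group gives the coordinates in (R4). For the frames, let $x\in K(i)$ and put
$$\psi=m(x)m'(\bar x),\qquad\nu=\Nm x\cdot\Nm\bar x.$$
Then $\psi$ is rational and ${}^t\psi\psi=\nu$. For general $x$, the number $\nu$ is not an eigenvalue of $\psi$ on ${\rm Sym}^jV$ for $1\leq j\leq N$. Indeed, this is a Zariski open condition, and it holds at a general real point of the form $(z,1,\ldots,1)$, where $\psi_{|V}=z$ and $\nu=z\bar z$. We choose such an $x$ with $\psi$ integral. The condition persists modulo $\mathfrak P$ for large $p$.

Now $\psi$ acts on all the $U_k$ and commutes with our homomorphisms. Given $y\in U_k$, a suitable power $L'$ of the translate of $L_k$ by $y$, of exponent prime to $p$, is the square of a symmetric bundle. Then $\psi^*L'\cong L'^{\,\nu}$. Modulo $\m^N$ there is a frame $s$ of $L'$ at $0$, unique up to a constant, such that $\psi^*s$ is proportional to $s^\nu$. It is found degree by degree, since $\psi^*-\nu$ is invertible on $\m^j/\m^{j+1}$. Its root is the canonical frame of $L_k$ at $y$. The compatibilities in (R4) follow from uniqueness. \cqfd

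From now on, an assertion about reductions is understood to hold for all {\it fine} reductions, that is, for all those satisfying a large enough finite set of conditions (R0)--(R4). This set never depends on $\ell$. Points of varieties over $k$ are closed points.

\section{Some results on coherent sheaves\label{sec2}}
Let $U$ be a transcendental torus and $E=L_1\oplus\cdots\oplus L_r$ a split bundle on it. We want to reduce the coherent subsheaves $\cJ\subset E$.

A {\it framed point} is a point $x$ with a non-zero vector in each $L_{j,x}$. The canonical coordinates and frames then identify $E_x/\m^NE_x$ with $(\C[t]/\m^N)^r$. The image of $\cJ_x$ in this space is the {\it $N$-jet} of $\cJ$ at $x$. The same definitions apply on $U_k$.

An {\it arrangement} is a finite set of flats which contains $U$ and the components of all intersections of its members. Two framed points of $U_k$ are {\it parallel} if the smallest member $S_k$ containing them is the same, and if every trivialization of a monomial $\bigotimes L_{j,k}^{n_j}$ on $S_k$ takes the same value on the two frames. For each member $S$, we mark a framed point of $S$ lying in no smaller member. Since $k^*$ is divisible, {\it every point of $U_k$ has a frame parallel to the reduction of one of these finitely many marked points}.

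Suppose that a coherent subsheaf $\cJ_k\subset E_k$ is given for each fine reduction. We say that it {\it agrees with} $\cJ$ if there is an arrangement such that, for each $N$ and each framed point $x$ of $U$, the following holds in fine reductions:

-- the $N$-jet of $\cJ_k$ at $x_k$ is the reduction of the $N$-jet of $\cJ$ at $x$;

-- the $N$-jets of $\cJ_k$ at any two parallel framed points are equal.

\noindent These properties persist if we enlarge the arrangement or the list of line bundles. We say that $\cJ_k$ is {\it bounded} if, for some $c$ independent of the fine reduction,
\begin{equation}\label{ar}
\cJ_{k,y}\cap\m^{n+c}E_{k,y}\subset\m^n\cJ_{k,y}\quad\mbox{for all }y\in U_k,\ n\geq0.
\end{equation}
Boundedness will exclude tangencies of order about $p$, which jets of fixed order cannot detect.

\begin{prop}\label{sheaves} For every coherent $\cJ\subset E$, there is a bounded $\cJ_k$ which agrees with $\cJ$. Any subsheaf which agrees with $\cJ$ is equal to $\cJ_k$ in fine reductions.
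\end{prop}

We first describe primary subsheaves. Let $S$ be a transcendental torus and $\cP$ the Poincar\'e bundle on $S\times\widehat S$. For an $\cO_{\widehat S,0}$-module $M$ of finite length, let $\Phi(M)$ be the direct image of $\cP\otimes M$ on $S$, as in \cite{mukai}. This is the trivial bundle with fibre $M$ and operator $\bar\partial+\sum\xi_jt_j$, where $(\xi_j)$ is a basis of $H^{0,1}(S)$ and the $t_j$ are the corresponding coordinates on $\widehat S$.

\begin{lemm}\label{saturated} Let $K_b$ be pairwise non-isomorphic line bundles on $S$. The saturated subsheaves of $\bigoplus K_b\otimes\Phi(M_b)$ are the bundles $\bigoplus K_b\otimes\Phi(M'_b)$, for submodules $M'_b\subset M_b$.
\end{lemm}
{\bf Proof.} The functor $\Phi$ is exact and identifies ${\rm Ext}^1(\C,\C)$ with $H^1(S,\cO_S)$. By induction on the length, $H^0(\Phi(M))$ is thus the socle of $M$.

Filter our bundle by subbundles whose successive quotients are among the $K_b$. The first non-zero intersection with a given saturated subsheaf is reflexive of rank $1$, hence invertible. It maps non-trivially, hence isomorphically, to some $K_b$. So it comes from a line in the socle of $M_b$. We divide by this line and conclude by induction. \cqfd

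Let now $S\subset U$ be a flat and $S'$ a complementary subtorus. Let $D\subset S'$ be defined by $\m^n$ at the origin. Addition identifies $S\times D$ with the subspace defined by $\cI_S^n$. By the seesaw principle, the pull-back of $L_j$ to $S\times S'$ is of the form
\begin{equation}\label{seesaw}
(L_{j|S}\boxtimes L'_j)\otimes(Id\times\lambda_j)^*\cP,
\end{equation}
for a homomorphism $\lambda_j:S'\to\widehat S$. Trivialize $L'_{j|D}$ by a canonical frame, and group the indices $j$ according to the isomorphism class $K_b$ of $L_{j|S}$. We get
\begin{equation}\label{thick}
E/\cI_S^nE=\bigoplus_bK_b\otimes\Phi(M_b),\qquad M_b=\bigoplus_{L_{j|S}\cong K_b}\cO_D,
\end{equation}
where $\cO_{\widehat S,0}$ acts on the $j$-th summand through $\lambda_j$.

\medskip
{\bf Proof of Proposition \ref{sheaves}.} Let first $\cQ\subset E$ be primary. The support of $E/\cQ$ is a flat $S$, and $\cI_S^nE\subset\cQ$ for some $n$. The quotient $E/\cQ$ is torsion free over $S$. By Lemma \ref{saturated}, $\cQ$ is given in (\ref{thick}) by submodules $M'_b$, which are also stable under $\cO_D$. The isomorphisms (\ref{seesaw}) and (\ref{thick}) have reductions, and we define $\cQ_k$ by the subspaces $M'_{b,k}$. These are submodules by (R4).

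At any $y\in S_k$, choose frames of the $K_{b,k}$ at $y$ and of $\cP_k$ at $(y,0)$ which extend the canonical ones. They induce frames of the $L_{j,k}$ extending canonical ones, in which $\cQ_k$ is generated by the $M'_{b,k}$ and $\cI_{S_k}^nE_k$. Thus (\ref{ar}) holds with $c=n$. In other frames, the jets of $\cQ_k$ depend only on the values of the chosen isomorphisms between the $L_{j,k|S_k}$ of a same group. The same description holds on $U$. Hence $\cQ_k$ agrees with $\cQ$. We note also:

\smallskip
(*) {\it A subsheaf of $E_k$ which agrees with a subsheaf of $\cQ$ is contained in $\cQ_k$.}
\smallskip

\noindent Indeed, its $n$-jets are contained in those of $\cQ_k$. So its sections, viewed in the vector bundle $E_k/\cQ_k$ on $S_k$, vanish at every point.

Every $\cJ$ is a finite intersection of primary subsheaves with distinct supports \cite{siu}. In particular its stalks are generated by polynomial vectors in the canonical coordinates and frames. We shall construct $\cJ_k$ as an intersection of sheaves $\cQ_k$, with $\cQ\supset\cJ$ primary. Uniqueness follows from this: another subsheaf $\cJ'_k$ agreeing with $\cJ$ is contained in $\cJ_k$ by (*), and (\ref{ar}) gives $\cJ_k\subset\cJ'_k+\m\cJ_k$ at each point.

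We argue by induction on the dimension of the support of $E/\cJ$, and then on the number of primary components. Write $\cJ=\cQ\cap\cJ'$, where $\cQ$ is a component with support of maximal dimension and $\cJ'$ is the intersection of the other ones. The induction hypothesis applies to $\cJ'$ and to $\cQ+\cJ'$. The sum $\cQ_k+\cJ'_k$ agrees with $\cQ+\cJ'$, so it is bounded, by uniqueness. The next lemma concludes the proof. \cqfd

\begin{lemm}\label{intersection} Assume that $\cJ_k$, $\cJ'_k$ agree with $\cJ$, $\cJ'$, and that $\cJ_k$, $\cJ'_k$ and $\cJ_k+\cJ'_k$ are bounded. Then $\cJ_k\cap\cJ'_k$ agrees with $\cJ\cap\cJ'$ and is bounded.
\end{lemm}
{\bf Proof.} Let $c$ be a common bound, which we may increase. If sections of $\cJ_k$ and $\cJ'_k$ are congruent modulo $\m^{N+c}$, their difference lies in $\m^N(\cJ_k+\cJ'_k)$. So the $N$-jet of the intersection is the image of the intersection of the $(N+c)$-jets. The same holds at any given point of $U$ by the Artin--Rees lemma. This proves agreement.

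For boundedness we use the approximation argument of \cite{cdj}, section 3. At a marked point $x$, choose polynomial matrices $A_1$, $A_2$ whose columns generate $\cJ_x$ and $\cJ'_x$. Put $A=(A_1,-A_2)$, and let the columns of $B$ generate ${\rm Ker}\,A$. By generic flatness, the reductions $B_k$, $A_k$ form an exact sequence over $k[[t]]$, and their images satisfy (\ref{ar}) with a fixed constant, say $c$.

Fix $N>2c$, and work in the completion at a point parallel to $x_k$. Choose $A'=(A'_1,-A'_2)\equiv A_k\bmod\m^N$, with the columns of the two blocks in $\cJ_k$ and $\cJ'_k$. They generate these modules, by (\ref{ar}) and Nakayama's lemma. The columns of $A'B_k$ lie in $\m^{N-c}\,{\rm Im}\,A'$. Hence there is $B'\equiv B_k\bmod\m^{N-c}$ with $A'B'=0$.

Let $z\in{\rm Ker}\,A'$ have order $\geq n+c$. Then $A_kz$ has order $\geq n+c+N$. So $z=B_kw+z'$, where $w$ has order $\geq n$ and $z'$ has order $\geq n+N$. Thus $z-B'w$ lies in ${\rm Ker}\,A'$ and has order $>n+c$. Iterating, we find $z\in\m^n{\rm Ker}\,A'$.

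Finally, an element of $\cJ_k\cap\cJ'_k$ of order $\geq n+2c$ can be written $A'_1z_1=A'_2z_2$, with $(z_1,z_2)$ of order $\geq n+c$. It therefore lies in $\m^n(\cJ_k\cap\cJ'_k)$. \cqfd

Let $\cJ^n$ denote the image of $\cJ^{\otimes n}$ in ${\rm Sym}^nE$. Lemma \ref{intersection} and uniqueness give:

\begin{coro}\label{operations} The operation $\cJ\mapsto\cJ_k$ commutes with inclusions, sums, intersections, powers $\cJ^n$, external tensor products and permutations of factors. It sends $\cI_S$ to $\cI_{S_k}$ for every flat $S$.
\end{coro}

\section{Elementary manifolds and their cohomology rings\label{sec3}}
For $\cJ\subset E$ as above, let $\mathbf P(\cJ)={\rm Proj}\bigoplus_n\cJ^n$, a space projective over $U$. An {\it elementary space} is a closed subspace of some $\mathbf P(\cJ)$. If it is smooth and connected we call it an {\it elementary manifold}; it is then K\"ahler.

Projective varieties and transcendental tori are elementary. So are products, since $\mathbf P(\cJ)\times\mathbf P(\cJ')=\mathbf P(\cJ\boxtimes\cJ')$. An ideal on $Y\subset\mathbf P(\cJ)$ is generated, up to a twist, by some $\cJ_1\subset\cJ^n$, and its blow-up lies in $Y\times\mathbf P(\cJ_1)$. So we can resolve singularities, ideals and meromorphic maps without leaving this class.

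An elementary space $Y$ is cut out in ${\rm Proj\,Sym}\,\cJ$ by the kernel of ${\rm Sym}^n\cJ\to\cJ^n/\cJ'$, where $n$ is large and $\cJ'$ consists of the sections vanishing on $Y$. We fix $n$, and define the projective scheme $Y_k$ in the same way from $\cJ_k$ and $\cJ'_k$.

Call {\it $N$-th fibre} at a point $y$ the restriction over ${\rm Spec}\,\cO_y/\m^N$. For $Y_k$, it is determined by the modules $\cJ_k/\m^N\cJ_k$ and $\cJ_k^n/(\cJ'_k+\m^N\cJ_k^n)$ and the natural map. By boundedness, these are determined by jets of a fixed order. We thus get the following principle.

\smallskip
(**) {\it For a given $N$, the $N$-th fibre of $Y_k$ at any point of $U_k$ is isomorphic to the reduction of the $N$-th fibre of $Y$ at one of finitely many marked points. At the reduction of a given point $x$, one may use $x$ itself. These isomorphisms are compatible with any finite number of given subspaces, subsheaves of the $\cJ^n$, and projections of products.}
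\smallskip

In particular, reduction preserves inclusions, unions and intersections of underlying sets.

\begin{prop}\label{geometry} Let $Y$ be an elementary manifold and $\varphi:Y\to Y'$ a holomorphic map to an elementary space.

a) $Y_k$ is smooth and connected, of the same dimension as $Y$.

b) The reduction of the graph of $\varphi$ is the graph of a morphism $\varphi_k$. This is compatible with composition and with set-theoretic inverse images.

c) If $Y'$ is a manifold and $\varphi$ is smooth outside the inverse image of a proper analytic subset $Z\subset Y'$, then $\varphi_k$ is smooth over $Y'_k\smallsetminus Z_k$. If the general fibre of $\varphi$ consists of $\delta$ points, or is $\PP^1$, the same holds for $\varphi_k$.

d) If $\cJ_1\subset\cJ^n$ generates on $Y$ the ideal of a simple normal crossing divisor $\sum m_jD_j$, then $\cJ_{1,k}$ generates on $Y_k$ the ideal of the simple normal crossing divisor $\sum m_jD_{j,k}$.
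\end{prop}
{\bf Proof.} Let $d=\dim Y$. The image of $Y$ in $U$ is a flat $S$. As $S$ contains no hypersurface, the Stein factorization $Y\to\widetilde S\to S$ has an \'etale second map, of some degree $e$. So $\widetilde S$ is a torus. Let $G$ be the graph of $Y\to Y'\times\widetilde S$. The map from $Y$ to the base torus $U'$ of $Y'$ factors through $\widetilde S$, since $U'$ has no curves. Hence $G$ has connected fibres over a flat of $U\times U'\times\widetilde S$ isomorphic to $\widetilde S$.

By (**), $G_k$ is connected, of dimension $\geq d$, and of embedding dimension $d$ at every point. It is therefore smooth of dimension $d$. Again by (**), $Y_k$ has embedding dimension $d$ everywhere, and $G_k\to Y_k$ is unramified. So this map is \'etale onto a connected component. Its degree is $1$, as one sees over the reduction of a point of $S$, using (R2). Its image then contains $e$ connected components of each fibre of $Y_k\to S_k$. By (**) there are no others. Thus $G_k\cong Y_k$, which proves a).

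The same argument applies with $Y$ replaced by the graph of $\varphi$, and gives $\varphi_k$. The remaining assertions of b) concern only points, and follow from (**). So does the rank of the differential in c). The type of the general fibre is read over the reduction of a point of $Y'\smallsetminus Z$.

In d), the $D_{j,k}$ cross normally, and the two ideals are congruent modulo a high power of the maximal ideal at every point. The first one thus vanishes to order $m_j$ along $D_{j,k}$, so it is contained in the second. They have the same order at each point, so they are equal. \cqfd

The aim of this section is the following result.

\begin{prop}\label{cohomology} For elementary manifolds $Y$ and all $\ell\neq p$, there are isomorphisms of graded algebras $H^*(Y,\Q_\ell)\cong H^*(Y_k,\Q_\ell)$, compatible with pull-back by any finite number of given holomorphic maps.
\end{prop}

We shall construct the graph of this isomorphism. A {\it pair} on $Y$ is an element of $H^*(Y,\Q_\ell)\times H^*(Y_k,\Q_\ell)$. There are two evident kinds of pairs:

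-- on $U\times F$, with $F$ a projective manifold, the pairs given by (R3) and by the specialization isomorphism for $F$;

-- on any elementary manifold, the pairs $([D],[D_k])$, for $D$ a smooth divisor.

\noindent A {\it basic pair} is a product of pull-backs of such pairs. Let $\cM(Y)$ be the span of the Gysin images of basic pairs under maps of elementary manifolds $W\to Y$. A pair of this kind is described by finitely many maps and divisors, together with classes on some $U\times F$. In what follows, the required fineness depends only on the maps and divisors.

\begin{lemm}\label{divisor} Let $\varphi:W\to Y$ be a map of elementary manifolds and $D\subset Y$ a smooth divisor. After a modification of $W$, the pair $\varphi^*([D],[D_k])$ is the sum of a pair pulled back from a torus and a combination of pairs of smooth divisors of $W$.
\end{lemm}
{\bf Proof.} Let $Y\subset\mathbf P(\cJ)$. For large $n$, each of the line bundles $\cI_D(n)$ and $\cO_Y(n)$ is generated by a subsheaf $\cJ_1$ of $E'={\rm Sym}^nE$. The same holds over $k$, by Proposition \ref{geometry} d). It suffices to treat the pull-back $\cL$ of one of these two bundles.

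Let $S$ be the image of $W$ in $U$. Using linear equations of $S$, refine the $\cI_S$-adic filtration of $E'$ to a decreasing filtration $E^{(j)}$ whose quotients are restrictions to $S$ of summands of $E'$. Its reduction has the corresponding quotients. By the Artin--Rees lemma, there is a last $j$ such that $\cJ_2=\cJ_1\cap E^{(j)}$ maps non-trivially to $\cL$. Put $L=E^{(j)}/E^{(j+1)}$.

On $W$, the pull-back of $\cJ_2$ has two non-zero maps, to $\cL$ and to $L$. They are proportional, by the choice of $j$. Modify $W$ so that their images are $\cL(-D')$ and $L(-D'')$, with simple normal crossing divisors $D'$, $D''$. These two images are then isomorphic. Proportionality is a condition on points, so it holds on $W_k$ by (**). By Proposition \ref{geometry} d), we get $\cL_k(-D'_k)\cong L_k(-D''_k)$ as well. \cqfd

\begin{lemm}\label{integral} The two members of a pair in $\cM(Y)$ have the same integral.
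\end{lemm}
{\bf Proof.} It suffices to treat a basic pair on a manifold $W$, which we may modify freely. We use induction on $\dim W$. A term containing the class of a smooth divisor of $W$ is computed by a basic pair on that divisor. So Lemma \ref{divisor} reduces us to a pair pulled back from some $U\times F$. By Lemma \ref{gauss}, the image of $W$ is a product $S\times F'$, and we may replace $F'$ by a desingularization. If $\dim S\times F'<\dim W$, both integrals vanish. Otherwise the map has the same degree on both sides, and we conclude by (R3). \cqfd

\begin{lemm}\label{stable} The spaces $\cM(Y)$ are stable under pull-backs and products.
\end{lemm}
{\bf Proof.} They are clearly stable under Gysin maps, external products, and multiplication by basic pairs. Products are pull-backs of external products. For maps $\varphi:Y'\to Y$ and $\rho:W\to Y$, we have
$$\varphi^*\rho_*\xi=pr_{1*}\big(pr_2^*\xi\cdot(\varphi\times\rho)^*[\Delta]\big).$$
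So it suffices to show that $\chi^*([\Delta],[\Delta_k])\in\cM(Z)$ for every map $\chi:Z\to Y\times Y$. Let $d=\dim Y>0$.

Let $\mathbb E$ be the exceptional divisor of the blow-up of $\Delta$. The reduction of this blow-up is the blow-up of $\Delta_k$. Indeed, it maps birationally to it by Proposition \ref{geometry}, and this map is finite since $-\mathbb E_k$ is ample on the fibres. Given $Z\to Y$, a monomial in the pulled back Segre classes of $T_Y$ is the Gysin image of a monomial in pull-backs of $[\mathbb E]$, from a fibre product $Z\times_Y\mathbb E\times_Y\cdots\times_Y\mathbb E$. Hence the polynomials in the pulled back Chern classes of $T_Y$ and $T_{Y_k}$ give pairs in $\cM(Z)$.

If $\chi(Z)\subset\Delta$, then $\chi^*[\Delta]$ is the pull-back of $c_d(T_Y)$ and we are done. Otherwise, modify $Z$ so that $\chi^{-1}(\Delta)$ is a simple normal crossing divisor $D=\sum m_jD_j$. Then $\chi^*[\Delta]$ is the sum of the Gysin images of the classes
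$$m_j\sum_nc_n(T_Y)\,(-[D])^{d-1-n}\quad\mbox{on }D_j.$$
This is \cite{fulton}, Proposition 6.1(a), or equivalently the pull-back of the key formula for the blow-up of $\Delta$. The formula is the same over $k$. \cqfd

To see that there are enough pairs, we need to know the bimeromorphic structure of $Y$.

\begin{lemm}\label{ruled} Every elementary manifold $Y$ is the image under a generically finite map of an elementary manifold $W$ of one of the following types:

1) $W$ is a modification of a product $S\times F$, with $S$ a transcendental torus and $F$ a projective manifold;

2) $W$ maps onto an elementary manifold $Y'$ with general fibre $\PP^1$, and contains a smooth divisor $\Sigma$ of degree $1$ over $Y'$.
\end{lemm}
{\bf Proof.} Let $Y\subset\mathbf P(\cJ)$ have image $S$ in $U$. Choose $n$ such that $\cJ\cap\cI_S^nE\subset\cI_S\cJ$. Apply Lemma \ref{saturated} to the saturations of the images of $\cJ$ and $\cI_S\cJ$ in (\ref{thick}). It shows that $\cJ/\cI_S\cJ$ is meromorphically isomorphic to a bundle $\mathcal G=\bigoplus K_b\otimes\Phi(M''_b)$. So $Y$ is bimeromorphic to a subvariety of $\PP(\mathcal G)$ dominating $S$.

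After pulling back by an isogeny and taking a component, we may assume that the $K_b$ generate a free subgroup of $\Pic S$, of rank $s$. Then $\mathcal G$ is associated with a principal bundle $P$ under the commutative group
$$H=(\C^*)^s\times H^1(S,\cO_S)^*,$$
and distinct characters of $H$ give distinct line bundles. Lemma \ref{saturated} now says that the saturated subsheaves of the symmetric powers of $\mathcal G$ come from subrepresentations. Our subvariety is thus of the form $P\times^HY_0$, for an irreducible projective $H$-variety $Y_0$.

If $H$ acts trivially on $Y_0$, we are in case 1). Otherwise some subgroup isomorphic to $\C^*$ or $\C$ acts non-trivially. On a suitable $H$-equivariant model of $Y_0$, the rational quotient by this subgroup is an equivariant fibration with general fibre $\PP^1$. The points at infinity of the orbits form an $H$-stable divisor, birational to the base. Twist this model by $P$, and dominate it by an elementary manifold on which the strict transform of the divisor is smooth. We take this strict transform for $Y'$, and resolve the meromorphic map to $Y'$. \cqfd

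{\bf Proof of Proposition \ref{cohomology}.} We first show, by induction on $\dim Y$, that the pairs in $\cM(Y)$ obtained from a fixed finite set of maps and divisors project onto both $H^*(Y)$ and $H^*(Y_k)$. Gysin maps of generically finite surjections are onto, so we may replace $Y$ by the manifold $W$ of Lemma \ref{ruled}. After a further modification, there is a simple normal crossing divisor $D\subset W$, the inverse image of a subset of the base, outside which the given map is an isomorphism in case 1) and a $\PP^1$-fibration in case 2). The same holds over $k$, by Proposition \ref{geometry}.

In case 1), any class on $W$ coincides outside $D$ with the pull-back of its Gysin image on $S\times F$. In case 2), with $\rho:W\to Y'$, a class $\xi$ coincides outside $D$ with $[\Sigma]\rho^*\xi_1+\rho^*\xi_2$, where $\xi_1=\rho_*\xi$ and $\xi_2=\rho_*([\Sigma]\xi-[\Sigma]^2\rho^*\xi_1)$. By the theory of weights, a class vanishing outside $D$ is a sum of Gysin images from the components of $D$ (\cite{hodge3}, 8.2.8, whose proof applies to compact K\"ahler manifolds, and over $k$ by \cite{weil2}). The induction hypothesis for these components and for $Y'$ gives the claim.

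By Lemmas \ref{integral} and \ref{stable}, we have $\int\xi\zeta=\int\xi'\zeta'$ for pairs $(\xi,\xi')$, $(\zeta,\zeta')$ in $\cM(Y)$. The claim and Poincar\'e duality then show that $\xi=0$ if and only if $\xi'=0$. So the pairs in the claim span the graph of a graded linear isomorphism. Moreover, the pairs obtained from any further finite set of maps and divisors lie in this graph. By Lemma \ref{stable}, the isomorphism is multiplicative and compatible with pull-backs. \cqfd

\section{Proof of Theorem \ref{main}\label{sec4}}
We first assume (B). The following lemma is a case of the projectivity of K\"ahler Moishezon morphisms (compare \cite{ch}), together with a control of the direct images.

\begin{lemm}\label{cover} If $X$ satisfies (B), there is a finite surjective map $X_1\to X$ from a normal irreducible elementary space.
\end{lemm}
{\bf Proof.} The torus in (B) is a product $A\times U$, with $A$ an abelian variety and $U$ transcendental. Line bundles on it are external products, so we can absorb $A$ in $F$. Thus $X$ is dominated by $F\times\PP(E)$, with $E$ split on $U$. We choose $\dim U$ minimal.

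Blow up $F\times\PP(E)$ along smooth centres to get a holomorphic map $Z\to X$, with Stein factorization $Z\to X_1\to X$. The general fibres of $Z\to X_1$ map onto translates of a subtorus $S\subset U$. The part of $Z$ over a general translate of a complement of $S$ meets all of them, so it dominates $X$. By minimality $S=0$. Hence $Z\to U$ factors through a meromorphic map $f$ on $X_1$. It is holomorphic, since $X_1$ is normal and $U$ contains no curve. Its fibres are images of projective varieties.

The Hodge structure $H^2(Z,\Q)$ is the sum of $H^2(F\times U,\Q)$ and of Hodge classes, so it is semisimple. Hence $NS(X)_\Q$ has a complement in $H^2(X,\Q)$ without trivial quotient, and the classes of all curves vanish on this complement. Perturbing the N\'eron--Severi component of a K\"ahler class and scaling, we find a line bundle $\cL$ on $X$ which has the same degree as some K\"ahler class on every curve. Its degree on a curve is thus at least a fixed positive multiple of the multiplicity at any point. By Seshadri's criterion, which holds for Moishezon spaces \cite{kollar}, $\cL$ is ample on the images of the fibres of $f$. So its pull-back to $X_1$ is $f$-ample, and we may assume it is $f$-very ample.

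Let $\cJ$ be its direct image on $U$. It is contained in the direct image of a line bundle on $F\times\PP(E)$. Such a direct image is a sum of copies of $L\otimes{\rm Sym}^nE$, with $L$ a line bundle, so it is split. As $X_1$ is irreducible and dominates $U$, it embeds in $\mathbf P(\cJ)$. \cqfd

{\bf Proof of Theorem \ref{main} in case (B).} Let $d=\dim X$, let $\delta$ be the degree of $X_1\to X$, and put $G=\mathfrak S_\delta$. Let $X_2\subset X_1^\delta$ be the closure of the set of $\delta$-tuples of distinct points lying over a same general point of $X$. The map $X_2/G\to X$ is finite and bimeromorphic, so $X=X_2/G$. By Corollary \ref{operations}, $G$ acts on the projective scheme $X_{2,k}$.

We claim that $X_{2,k}/G$ has embedding dimension $d$ at every point. Include the partial diagonals of $U^\delta$ in the arrangement, and use equal frames at equal coordinates. Then the isomorphisms (**) are equivariant for the stabilizers of the points of $U^\delta$. Taking invariants commutes with reduction for $p>|G|$. So it suffices to see that the embedding dimension of the quotient is determined by the $2|G|$-th fibre.

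Let $(R,\m)$ be a local ring of $X_2$ or $X_{2,k}$, and $\mathfrak n$ the maximal ideal of the ring of invariants of its stabilizer. Every $x\in\m$ satisfies $x^{|G|}\in\mathfrak nR$. By polarization, $\m^{|G|}\subset\mathfrak nR$. By averaging, the invariant elements of $\m^{2|G|}$ lie in $\mathfrak n^2$. This proves the claim.

Let $Y$ be an elementary desingularization of a component of $X_2$. The image of $Y_k$ in $X_{2,k}/G$ has dimension $d$. By the claim, it is a smooth connected component. We take it for $X_p$.

Let $W$ be the disjoint union of elementary desingularizations of the components of $Y\times_XY$. This fibre product is the set of pairs whose images in $X_2$ differ by an element of $G$. By (**), its reduction is $Y_k\times_{X_p}Y_k$ as a set, and $W_k$ maps onto it. Cohomological descent and purity (\cite{hodge3}, 8.2.5, and \cite{weil2}) now give
$$H^*(X)={\rm Ker}\big(pr_1^*-pr_2^*:H^*(Y)\to H^*(W)\big),$$
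$$H^*(X_p)={\rm Ker}\big(pr_1^*-pr_2^*:H^*(Y_k)\to H^*(W_k)\big).$$
By Proposition \ref{cohomology}, these two algebras are isomorphic for all $\ell\neq p$. We have used only finitely many conditions (R0)--(R4), so Proposition \ref{tori} provides the set of primes. \cqfd

In case (A), the Albanese torus need not be isogenous to a product of simple tori. Since small deformations preserve the cohomology algebra and the K\"ahler property, the next lemma finishes the proof of Theorem \ref{main}.

\begin{lemm} If $X$ satisfies (A), it has arbitrarily small deformations which satisfy (B).
\end{lemm}
{\bf Proof.} Passing to an equivariant desingularization of a Galois closure, we may assume that a finite group $G$ acts on $Y$, and that $Y/G\to X$ is a bimeromorphic morphism. Let $f:Y\to T=V/\Gamma$ be the Albanese map and $Z$ its image.

By Hironaka's flattening theorem \cite{hironaka}, some normal modification $Y'$ of $Y$ is finite over the blow-up of a subspace $Z_1\subset Z$. It is \'etale over $Z$ outside a proper analytic subset $Z_2$. A local flow on $T$ which preserves the subspaces $Z$, $Z_1$, $Z_2$ lifts to the blow-up, then to the normal cover $Y'$, and descends to $Y$. Let $W_j$ be the primary components of these three subspaces. By Lemma \ref{gauss}, there are subtori $S_j\subset T_j$ with $T_j/S_j$ an abelian variety, such that $W_j$ is $S_j$-invariant and supported on a translate $T'_j$ of $T_j$. We conclude that a constant vector field lifts to $Y$ over an open subset of $T$, provided it belongs to $\Lie S_j$ for all $T'_j$ meeting this subset. The lifts are unique, and commute.

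Let $\mathbb H$ be the Hodge group of $\Gamma_\Q$ and $\mathbb U$ its unipotent radical. The circle defining the complex structure lies in a Levi subgroup of $\mathbb H_\R$. These subgroups are conjugate under $\mathbb U(\R)$, in which $\mathbb U(\Q)$ is dense. So there is $u\in\mathbb U(\R)$, arbitrarily close to $1$, such that $u^{-1}$ conjugates the circle into a Levi subgroup defined over $\Q$. The torus $T_u=V/u\Gamma$ is then isogenous to the product of the simple subquotients of $T$. Since polarizable Hodge structures are semisimple, we have
$$(u-1)\Lie T_j\subset\Lie S_j.$$

Cover $T$ by a finite $G$-stable family of small balls $\Omega_a$, with centres $x_a$, such that each $T'_j\cap\Omega_a$ is empty or is a linear section through $x_a$. On $\Omega_a\cap\Omega_b$, consider the constant vector field
$$v_{ab}=(u-1)(x_a-x_b),$$
where $x_a-x_b$ denotes the short vector joining the centres. It belongs to $\Lie S_j$ whenever $T'_j$ meets $\Omega_a\cap\Omega_b$, so it lifts to $Y$. This cocycle is $G$-invariant, because $u$ commutes with the action of $G$ on $V$.

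The $G$-invariant cocycles of liftable constant vector fields form a finite dimensional complex vector space. Regluing the slightly shrunken open sets $f^{-1}(\Omega_a)$ by their flows gives a $G$-equivariant deformation of $Y$ over a neighbourhood of $0$ in this space. The fibre $Y_u$ at $(v_{ab})$ has a generically finite map to $T_u$, given by the charts $x\mapsto x+(u-1)x_a$.

Now $Y/G$ has rational singularities, so the first higher direct image of its structure sheaf on $X$ vanishes. Hence small deformations of $Y/G$ blow down to deformations of $X$ (\cite{km}, 11.4). We obtain a small deformation $X_u$ of $X$ which is dominated by $Y_u$.

Finally, $Y_u$ maps generically finitely to a product $A\times U$, with $A$ an abelian variety and $U$ transcendental. By Lemma \ref{gauss}, its image is a product $F\times S$, and every hypersurface in this image is pulled back from $F$. By purity of the branch locus, the Stein factorization is \'etale over $F^0\times S$, for a smooth dense Zariski open set $F^0\subset F$. It is thus dominated by the product of a finite cover of $F$ and a torus isogenous to $S$. So $X_u$ satisfies (B), with $r=1$. \cqfd

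\begin{thebibliography}{99}
\bibitem{bgl} B. Bakker, H. Guenancia, C. Lehn. Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties, Invent. Math. 228 (2022).
\bibitem{ch} B. Claudon, A. H\"oring. Projectivity criteria for K\"ahler morphisms, arXiv:2404.13927.
\bibitem{cdj} B. Conrad, A. J. de Jong. Approximation of versal deformations, J. Algebra 255 (2002).
\bibitem{hodge3} P. Deligne. Th\'eorie de Hodge III, Publ. Math. IH\'ES 44 (1974).
\bibitem{weil2} P. Deligne. La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{dgms} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan. Real homotopy theory of K\"ahler manifolds, Invent. Math. 29 (1975).
\bibitem{eo} H. Esnault, K. Oguiso. Non-liftability of automorphism groups of a K3 surface in positive characteristic, Math. Ann. 363 (2015).
\bibitem{fulton} W. Fulton. {\it Intersection Theory}, Springer (1984).
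\bibitem{hw} C. Hacon, P. Wang. Algebraic approximation of minimal models of K\"ahler varieties, arXiv:2612.29544.
\bibitem{hironaka} H. Hironaka. Flattening theorem in complex-analytic geometry, Amer. J. Math. 97 (1975).
\bibitem{hz} R. Hu, S. Zhang. Non-liftable varieties via \'etale cohomology rings, arXiv:2607.18588.
\bibitem{jl} T. Jiang, J. Li. Projective realizations of K\"ahler groups, arXiv:2611.39577.
\bibitem{kodaira} K. Kodaira. On compact analytic surfaces III, Ann. of Math. 78 (1963).
\bibitem{kollar} J. Koll\'ar. Seshadri's criterion and openness of projectivity, arXiv:2105.06242.
\bibitem{km} J. Koll\'ar, S. Mori. Classification of three-dimensional flips, J. Amer. Math. Soc. 5 (1992).
\bibitem{kottwitz} R. Kottwitz. $B(G)$ for all local and global fields, arXiv:1401.5728.
\bibitem{lin} H.-Y. Lin. Algebraic approximations of compact K\"ahler threefolds, arXiv:1710.01083.
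\bibitem{mcmullen} C. McMullen. Dynamics on K3 surfaces: Salem numbers and Siegel disks, J. reine angew. Math. 545 (2002).
\bibitem{mukai} S. Mukai. Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. 81 (1981).
\bibitem{mumford} D. Mumford. {\it Abelian Varieties}, Oxford University Press (1970).
\bibitem{mumford2} D. Mumford. On the equations defining abelian varieties II, Invent. Math. 3 (1967).
\bibitem{pz} A. Pillay, M. Ziegler. Jet spaces of varieties over differential and difference fields, Selecta Math. 9 (2003).
\bibitem{siu} Y.-T. Siu. Noether--Lasker decomposition of coherent analytic subsheaves, Trans. Amer. Math. Soc. 135 (1969).
\bibitem{ueno} K. Ueno. {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer (1975).
\bibitem{voisin1} C. Voisin. On the homotopy types of compact K\"ahler and complex projective manifolds, Invent. Math. 157 (2004).
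\bibitem{voisin2} C. Voisin. On the homotopy types of K\"ahler manifolds and the birational Kodaira problem, J. Differential Geom. 72 (2006).
\end{thebibliography}
\end{document}
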